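\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title{Togliatti systems and varieties of small degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study arbitrary projective $n$-folds satisfying a Laplace equation of order $k$. Such an equation always exists if the Seshadri constant at a very general point is less than $k$. In all other cases the degree is at least $k^n+k^{n-1}$. We prove that if it is at most $k^n+ck^{n-1}$, where $c<2^n/(2^{n-1}+1)$ and $k$ is large, then the variety is a birational projection of a Veronese variety from a Togliatti system, not necessarily artinian. For surfaces we find the sharp range and treat all orders. We also show that Togliatti's sextic is the only surface of degree less than $N^2/4$ in $\PP^N$ satisfying a Laplace equation of order two whose characteristic curves span the whole space.
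\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A projective variety satisfies a Laplace equation of order $k$ when its general $k$-th osculating space is smaller than expected. The best known example, apart from ruled surfaces, is the sextic surface in $\PP^5$ that Togliatti \cite{T1,T2} obtained from the monomials $x^2y,x^2z,xy^2,xz^2,y^2z,yz^2$. Mezzetti, Mir\'o-Roig and Ottaviani \cite{MMO} found the general mechanism behind it. If few enough forms of degree $k+1$ generate an ideal that fails the Weak Lefschetz Property in degree $k$, then the projection of the Veronese variety from their span satisfies a Laplace equation of order $k$. Such an ideal is called a Togliatti system.

Many Togliatti systems are now known. They arise from Galois coverings \cite{MM,DM} and from line arrangements \cite{V,DIV,INT,AM}, and the smooth minimal monomial ones of degree three have been classified \cite{MiM}. Less is known about the problem that motivated them, which goes back to C.~Segre \cite{S}: to describe {\em all} varieties satisfying a Laplace equation. The available results need extra hypotheses. They concern, for instance, smooth toric varieties \cite{P}, rational surfaces of sectional genus one \cite{I}, smooth linearly normal surfaces \cite{CM}, or varieties satisfying many equations \cite{DDI}.

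In this article we order the varieties by degree, as in Castelnuovo theory, and prove a converse to the theorem of \cite{MMO}: in small degree, Togliatti systems account for all the Laplace equations that do not have an obvious cause. We assume neither smoothness, nor rationality, nor linear normality.

The obvious cause is the analogue of a ruling by lines. Let $\eps(X)$ be the Seshadri constant of $X\subset\PP^N$ at a very general point $p$. Thus $\eps(X)<k$ means that some curve $C\subset X$ has $\deg C<k\mult_pC$, and such a curve forces the $k$-th osculating space to be small (Lemma \ref{forced}). Put
$$c_n=\frac{2^n}{2^{n-1}+1}.$$

\begin{thm}\label{main}
Let $X\subset\PP^N$ be a variety of dimension $n\ge2$ that satisfies a Laplace equation of order $k$ and has $\eps(X)\ge k$.
\begin{itemize}
\item[(1)] We have $\deg X\ge k^n+k^{n-1}$.
\item[(2)] For every $c<c_n$ there is an integer $k_0=k_0(n,c)$ with the following property. If $k\ge k_0$ and $\deg X\le k^n+ck^{n-1}$, then $X$ comes from a Togliatti system of degree $k+1$. In particular $X$ is a birational projection of the Veronese variety $V(n,k+1)$.
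\end{itemize}
\end{thm}

Here Togliatti systems are not required to be artinian (Definition \ref{tog}). Part (1) is elementary, and it is sharp for all $n,k\ge2$. The substance of the theorem is part (2). For surfaces we have an exact statement.

\begin{thm}\label{surfaces}
Let $X\subset\PP^N$ be a surface that satisfies a Laplace equation of order $k\ge3$ and has $\eps(X)\ge k$. Assume that
$$\deg X=k(k+1)\qquad\text{or}\qquad \deg X<k^2+\tfrac43(k-2).$$
Then $X$ comes from a Togliatti system of degree $k+1$, except possibly when $k\le9$ and $\deg X=k(k+1)$.
\end{thm}

Exceptions do occur for every $3\le k\le9$, and the statement fails in degree $k^2+\frac43(k-2)$ for infinitely many $k$. So $c_2=4/3$ is optimal. For $n\ge3$ we show that $c_n$ cannot be replaced by any number greater than $2$, but we do not determine the best constant in $[c_n,2]$, and we give no explicit value of $k_0$.

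For equations of order two we can drop the hypothesis on $\eps(X)$ and let the range grow quadratically with $N$. Togliatti's surface then turns out to be the only exception to a general rule.

\begin{thm}\label{two}
Let $X\subset\PP^N$, $N\ge5$, be a surface of degree less than $N^2/4$ that satisfies a Laplace equation of order two. Then one of the following holds.
\begin{itemize}
\item[(1)] $X$ is covered by lines.
\item[(2)] The characteristic curves of one family are algebraic, and their spans form a developable family of spaces $\PP^e$, where $2\le e\le (N+1)/2$ and $e(N-e)\le\deg X$.
\item[(3)] $N=5$ and $X$ is projectively equivalent to Togliatti's sextic.
\end{itemize}
\end{thm}

To prove the first two theorems we project $X$ from a general $(k-1)$-th osculating space and show that the image is ruled by lines. Moving the centre of projection then reconstructs $\PP^n$. Several ingredients are borrowed. Differentiating a section with respect to its moving singular point is the method of Ein, K\"uchle and Lazarsfeld \cite{EL,EKL}, and the number $k(k+1)$ already appears in the inequality of \cite{EL}. The constant $4/3$ is that of the theorems of Hartshorne \cite{H} and Reid \cite{R} on surfaces of small degree. That small Seshadri constants produce fibrations is due to Nakamaye \cite{N} and Hwang--Keum \cite{HK}, and our use of widths of Newton--Okounkov bodies is modelled on Ambro--Ito \cite{AI} and Fulger--Lozovanu \cite{FL}. The reconstruction of $\PP^n$ is close in spirit to the rationality criterion of Ionescu--Naie \cite{IN}.

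Section \ref{prelim} contains the definitions and the proof of Theorem \ref{main}(1). In Section \ref{rulings} we give a criterion for a variety to come from a Togliatti system. We verify it for surfaces in Section \ref{dim2} and in higher dimension in Section \ref{general}. Section \ref{order2} proves Theorem \ref{two}, and Section \ref{examples} collects the examples that show sharpness.

\section{Preliminaries}\label{prelim}

We work over $\CC$. Throughout, $X\subset\PP^N$ is an irreducible nondegenerate variety of dimension $n\ge2$, and $k\ge2$. We fix a resolution $Y\to X$. We write $L$ for the pull-back of the hyperplane class and $V\subset H^0(Y,L)$ for the space of linear forms, so that $\dim V=N+1$ and $L^n=\deg X$. For any space of sections $U$, we denote by $U_j(p)$ the subspace of those with multiplicity at least $j$ at $p$.

\subsection{Laplace equations and Togliatti systems}

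The $k$-th osculating space at $p$ has dimension $\dim V/V_{k+1}(p)-1$. As in \cite{MMO}, we disregard equations that exist only because $N$ is small.

\begin{defn}\label{laplace}
$X$ {\em satisfies a Laplace equation of order $k$} if, for general $p$,
$$\dim V/V_{k+1}(p)<\binom{n+k}{n}\le N+1.$$
\end{defn}

Let $R=\CC[x_0,\ldots,x_n]$, and identify $R_d$ with its dual by apolarity.

\begin{defn}\label{tog}
A {\em Togliatti system of degree $d$} is an ideal $I\subset R$ generated by at most $\binom{n+d-1}{n-1}$ independent forms of degree $d$ that become linearly dependent on a general hyperplane. We say that $X$ {\em comes from} $I$ if the linear system $I_d^\perp$ maps $\PP^n$ birationally onto $X$.
\end{defn}

For artinian $I$ this is the definition of \cite{MMO}, and it amounts to the failure of the Weak Lefschetz Property in degree $d-1$. The following part of \cite[Theorem 3.2]{MMO} does not use that $I$ is artinian.

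\begin{lem}\label{apolar}
Suppose that $V\subset R_{k+1}$ maps $\PP^n$ birationally onto $X$. Then $X$ satisfies a Laplace equation of order $k$ if and only if $V^\perp$ generates a Togliatti system.
\end{lem}

\begin{proof}
The inequalities $\dim V\ge\binom{n+k}{n}$ and $\dim V^\perp\le\binom{n+k}{n-1}$ are equivalent. If $\ell$ is the linear form dual to $p$, then $V_{k+1}(p)=V\cap(\ell R_k)^\perp$. So $\dim V/V_{k+1}(p)$ is the rank of $\times\ell:R_k\to R_{k+1}/V^\perp$. This rank is less than $\dim R_k$ exactly when a nonzero element of $V^\perp$ is divisible by $\ell$.
\end{proof}

\subsection{Differentiation}

The next lemma is standard; part (2) is a form of \cite[Proposition 2.3]{EKL}.

\begin{lem}\label{diff}
Let $U$ be a space of sections of a line bundle on a smooth projective variety $Z$, and let $x\in Z$ be general. Fix local coordinates $z_i$ and a local trivialization.
\begin{itemize}
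\item[(1)] Every $s\in U_a(x)$ extends to a family $s_{x'}\in U_a(x')$, for $x'$ near $x$. If $F$ is the term of degree $a$ of $s$ at $x$, then $\partial s_{x'}/\partial x'_i|_{x'=x}$ lies in $U_{a-1}(x)$ and its term of degree $a-1$ is $-\partial F/\partial z_i$. In particular the space of leading forms of $U$ at $x$ is closed under differentiation.
\item[(2)] Let $a\ge b$, and let $W\ni x$ be an irreducible subvariety on which all of $U_b(x)$ vanishes. Then every $s\in U_a(x)$ has multiplicity greater than $a-b$ at every point of $W$.
\end{itemize}
\end{lem}

\begin{proof}
Over an open set $Z^\circ$ the spaces $U_j(x')$ form vector bundles. This gives the family, and (1) follows by differentiating its Taylor expansion in $z-z(x')$.

For (2), consider the set of $(x',y)\in Z^\circ\times Z$ such that $U_b(x')$ vanishes at $y$. As $x$ is general, $\{x\}\times W$ lies in a component $\cB$ of this set that contains the diagonal. By (1), $s_{x'}(y)$ and its $x'$-derivatives of order at most $a-b$ vanish on $\cB$. Since $\cB$ dominates the second factor, the $x'$-directions span its normal space at a general point. Hence $s_{x'}(y)$ has multiplicity greater than $a-b$ along $\cB$. Now restrict to $x'=x$.
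\end{proof}

\subsection{Seshadri constants}

For a nef divisor $D$ on a smooth projective variety, $\eps(D,x)$ is the infimum of $D\cdot C/\mult_xC$ over the curves $C\ni x$. It is also the largest $t$ such that $D-tE_x$ is nef on the blow-up at $x$, where $E_x$ is the exceptional divisor. It is constant for very general $x$, and
\begin{equation}\label{sesh}
D^e\cdot W\ge\eps(D,x)^e\mult_xW
\end{equation}
for every effective cycle $W$ of dimension $e\ge1$; see \cite[\S5.1]{L}. We put $\eps(X)=\eps(L,p)$ for very general $p\in Y$.

\begin{lem}\label{forced}
If $\eps(X)<k$ and $N+1\ge\binom{n+k}{n}$, then $X$ satisfies a Laplace equation of order $k$.
\end{lem}

\begin{proof}
Otherwise every form of degree $k$ is a leading form of $V$ at a general point $p$. Given a curve $C\ni p$, choose $s\in V_k(p)$ whose leading form does not vanish on the tangent cone of $C$. Then $s|_C\ne0$, so $L\cdot C\ge k\mult_pC$.
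\end{proof}

Until the end of Section \ref{general} we assume that $X$ satisfies a Laplace equation of order $k$ and that $\eps(X)\ge k$. For a very general $p\in Y$ let $Z_p\to Y$ be the blow-up at $p$, let $E\cong\PP^{n-1}$ be the exceptional divisor, and put
$$D=L-kE.$$
Then $D$ is nef, $D|_E=\cO_E(k)$ and $D^n=\deg X-k^n$.

\begin{lem}\label{basic}
\begin{itemize}
\item[(1)] $h^0(D)\ge\binom{n+k-1}{n-1}$, $E$ is not in the base locus of $|D|$, and $D\sim E+G$ with $G$ effective.
\item[(2)] Every subvariety $W\subset Z_p$ of dimension $e\ge2$ through a very general point satisfies $D^e\cdot W\ge k^{e-1}$.
\item[(3)] An irreducible curve $C$ through a very general point with $D\cdot C=1$ is rational, is not contracted by $|D|$, and has $E\cdot C=1$.
\end{itemize}
\end{lem}

\begin{proof}
(1) We have $\dim V_k(p)\ge\binom{n+k}{n}-\binom{n+k-1}{n}$, and $V_{k+1}(p)\ne0$ by Definition \ref{laplace}. Lemma \ref{diff}(1) then gives $V_k(p)\ne V_{k+1}(p)$.

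(2) If $W$ meets $E$, then $D^e\cdot W\ge D^{e-1}\cdot E\cdot W\ge k^{e-1}$. Otherwise $D^e\cdot W=L^e\cdot W\ge k^e$ by \eqref{sesh}.

(3) We have $0\le E\cdot C\le D\cdot C=1$, and $E\cdot C=0$ would give $L\cdot C=1<k$. It remains to see that $|D|$ is not constant on $C$, for then it induces a pencil of degree one on $C$. This is clear if the point $C\cap E$ is not a base point of $|D|$: one section does not vanish there, while the section defining $E+G$ vanishes there but not on all of $C$.

To treat the general case, let $s\in V_{k+1}(p)$ be nonzero and extend it to a family $s_{p'}$. The image of $C$ in $Y$ is smooth at $p$ and has $L$-degree $k+1$, so $s|_C$ vanishes at $p$ to order exactly $k+1$. Differentiate $s_{p'}$ in the direction tangent to $C$. By Lemma \ref{diff}(1) we get an element of $V_k(p)$ whose restriction to $C$ vanishes at $p$ to order exactly $k$. So $C\cap E$ is never a base point.
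\end{proof}

Taking $W=Z_p$ in (2) gives $D^n\ge k^{n-1}$. This proves Theorem \ref{main}(1), and shows that $D$ is big.

\section{Rulings and projections of Veronese varieties}\label{rulings}

\begin{defn}
Let $D$ be a nef divisor on a smooth projective $n$-fold $Z$. A {\em ruling} of $(Z,D)$ is a family $(C_t)_{t\in T}$ of effective $1$-cycles on $Z$, with $T$ normal and projective of dimension $n-1$, such that:
\begin{itemize}
\item[(i)] the general $C_t$ is reduced and irreducible, and $D\cdot C_t=1$;
\item[(ii)] the projection from $\cU=\{(t,y):y\in C_t\}$ to $Z$ is birational, and is an isomorphism over a neighbourhood of the general $C_t$.
\end{itemize}
\end{defn}

\begin{prop}\label{criterion}
Suppose that the points $p$ for which $(Z_p,D)$ has a ruling do not lie in a countable union of proper subvarieties of $Y$. Then $X$ comes from a Togliatti system of degree $k+1$.
\end{prop}

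\begin{proof}
Fix a very general $p$ with a ruling. We first show that $E$ is the base of the ruling. By Lemma \ref{basic}(3), $E\cdot C_t=1$. Curves in $E$ have $D$-degree at least $k\ge2$, so no $C_t$ has a component in $E$. Hence {\em every} $C_t$ meets $E$ in exactly one point $\tau(t)$. The projection $\cU\cap(T\times E)\to T$ is proper and bijective and $T$ is normal, so $\tau:T\to E$ is a morphism.

The fibre of $\cU\to Z_p$ over $y\in E$ is $\tau^{-1}(y)$. Thus $\tau$ is surjective, and since $\dim T=\dim E$ its fibres are finite over an open set $E^\circ$ whose complement in $E$ has codimension at least two. By Zariski's Main Theorem, $\cU\to Z_p$ is an isomorphism over a neighbourhood of $E^\circ$. In particular $\tau$ is birational. The composite
$$\pi:Z_p\dashrightarrow\cU\longrightarrow T\longrightarrow E=\PP^{n-1}$$
is defined along $E^\circ$, where it is the identity, and along the general curve $C=C_t$, which is its general fibre.

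Let $H-\mu E$, with $H\in\Pic Y$, be the class of the mobile linear system defining $\pi$. Restricting to $E^\circ$ gives $\mu=1$, and restricting to $C$ gives $H\cdot C=1$. So $\pi$ is given by sections $h_1,\ldots,h_n\in H^0(Y,H)$ which vanish at $p$ and are local coordinates there.

Now we move $p$. The Albanese map of $Z_p$ contracts $E$ and the rational curves $C$, which meet $E$, so it is constant. Hence $\Pic Y$ is countable, and the same class $H$ occurs for a Zariski dense set of points $p$. Choose $p$ in this set and outside the base locus of $|H|$, and take $h_0\in H^0(Y,H)$ with $h_0(p)\ne0$.

The map $\psi=(h_0:\cdots:h_n):Y\dashrightarrow\PP^n$ is a local isomorphism at $p$, and its composite with the projection from $\psi(p)$ is $\pi$. It is defined along $C$, and since $H\cdot C=1$ it maps $C$ birationally onto a general line through $\psi(p)$. Therefore $\psi$ is birational.

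Thus $X$ is the birational image of $\PP^n$ under a system of forms of some degree $d$ without common factor, and $\psi(p)$ is not a base point. A general line through $\psi(p)$ misses the base locus, so
$$d=L\cdot C=D\cdot C+kE\cdot C=k+1.$$
We conclude by Lemma \ref{apolar}.
\end{proof}

\section{Classification in small degree: The case of surfaces}\label{dim2}

Theorem \ref{surfaces} follows from Proposition \ref{criterion} and the next result, which also locates the exceptions.

\begin{prop}\label{dichotomy}
Let $n=2$, $k\ge3$ and $\delta=D^2$. Assume that $\delta=k$ or $\delta<\frac43(k-2)$. Then either $(Z_p,D)$ has a ruling, or $\delta=k\le9$ and $|D|$ maps $Z_p$ birationally onto a possibly singular del Pezzo surface of degree $k$ in $\PP^k$ or, for $k=4$, onto the Veronese surface.
\end{prop}

\begin{proof}
Note that $k\le\delta<2k-2$. Let $Z'\to Z_p$ resolve the base points of $|D|$, and write $D=M+B$ on $Z'$, with $|M|$ free and $B$ the fixed part. Then $r=\dim|M|\ge k$ and $M^2\le D\cdot M\le\delta$. We write $K$ for the canonical class.

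If $|M|$ were composed with a pencil with general fibre $F$, then $\delta\ge D\cdot M\ge kD\cdot F$. This would give $D\cdot F=1$, against Lemma \ref{basic}(3). So a general $\Gamma\in|M|$ is smooth and irreducible, of genus $g$ say. The divisor $M|_\Gamma$ has at least $r$ sections and degree less than $2r-2$. By Clifford's theorem it is nonspecial, whence
\begin{equation}\label{genus}
0\le g\le M^2+1-r,\qquad K\cdot M=2g-2-M^2\le M^2-2k<0.
\end{equation}

\smallskip\noindent{\em Step 1: if $\delta=k$, then $M^2=k$.}
Here $D\cdot G=\delta-k=0$. Every component of $B$ is exceptional over $Z_p$ or lies over $G$, so $D\cdot B=0$. Hence $M\cdot B=-B^2=k-M^2$. Suppose that $M^2<k$. By \eqref{genus}, $M^2=k-1$, $r=k$, $g=0$ and $K\cdot M=-k-1$, and so $Z'$ is rational. Since $(K+B)\cdot M<0$, we have $h^1(\cO_B)=h^0(K+B)=0$. So $\chi(\cO_B)\ge1$, which together with $B^2=-1$ gives $K\cdot B\le-1$. By Riemann--Roch,
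$$r+1=h^0(D)\ge1+\tfrac12(D^2-K\cdot D)\ge k+2,$$
a contradiction.

\smallskip\noindent{\em Step 2: adjunction.}
Contract $(-1)$-curves of $M$-degree zero as long as possible, and let $Z_0$ be the resulting surface. By the cone theorem we are in one of three cases.

(a) {\em $Z_0$ is a $\PP^1$-bundle whose fibre $F$ has $M\cdot F=1$.} Put $\alpha=D\cdot F\ge1$. The classes $M$ and $F$ span a hyperbolic plane. The orthogonal projection of $D$ to this plane has square $2\alpha D\cdot M-\alpha^2M^2$, and this is at least $\delta$ by the Hodge index theorem. So $\alpha^2M^2\le(2\alpha-1)\delta$. If $\alpha\ge2$, then $M^2\le\frac34\delta$. This contradicts Step 1 when $\delta=k$, and contradicts $M^2\ge k-1$ when $\delta<\frac43(k-2)$. Hence $\alpha=1$.

The image $\bar F$ of $F$ in $Z_p$ satisfies $0\le\delta\bar F^2\le(D\cdot\bar F)^2=1$, so $\bar F^2=0$. The fibration therefore descends to $Z_p$, and it is a ruling.

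(b) {\em $Z_0=\PP^2$ and $M=\cO(a)$.} Then $k\le r=a(a+3)/2$, so $a\ge2$. If $a\ge4$, then $a^2>r$ and $a^2\ge\frac43(r-2)$, which contradicts the hypothesis on $\delta\ge a^2$. Thus $a\in\{2,3\}$ and $k\le9$. For $k\le9$ the hypothesis forces $\delta=k$, and $k=a^2$ by Step 1.

(c) {\em $Z_0\ne\PP^2$ and $K+M$ is nef.} Since $K\cdot M<0$, the surface $Z_0$ is birationally ruled, so $K^2\le8$. From $0\le(K+M)^2=K^2+4g-4-M^2$ and \eqref{genus} we get
$$M^2\le4g+4\le4M^2-4k+8,$$
that is, $M^2\ge\frac43(k-2)$. Hence $\delta=k\le8$ and $M^2=k$. Now $g\le1$ by \eqref{genus}, so $(K+M)\cdot M=2g-2\le0$, and $K+M$ is numerically trivial by the Hodge index theorem. So $Z_0$ is a weak del Pezzo surface of degree $k$ and $M=-K$.
\end{proof}

The surfaces of minimal degree turn out to be the ones attached to line arrangements in \cite{V,DIV,INT,AM}, provided that the base points are allowed to be collinear or infinitely near.

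\begin{cor}
Let $k\ge10$ and $d=k+1$. A surface of degree $k(k+1)$ with $\eps(X)\ge k$ that satisfies a Laplace equation of order $k$ is parametrized by plane curves of degree $d$ with exactly $d$ base points, all simple. If these points are distinct, its Togliatti system is $(\ell_1^d,\ldots,\ell_d^d,f)$, where the $\ell_i$ are the dual linear forms and $f\in R_d$.
\end{cor}

\begin{proof}
By Theorem \ref{surfaces} the curves have degree $d$. The line joining a general point to a base point of multiplicity $m$ has $L$-degree $d-m\ge k$. So all base points are simple, including the infinitely near ones, and their number is $d^2-\deg X=d$. If they are distinct, the system contains the $\ell_i^d$. These remain independent on a general line, and the system has at most $d+1$ generators.
\end{proof}

\section{Classification in small degree: The general case}\label{general}

In this section $n\ge3$. Clifford's theorem is replaced by a count of lattice points. Call a convex body $\Delta\subset\RR^n_{\ge0}$ {\em monotone} if $\beta\in\Delta$ whenever $0\le\beta\le\alpha$ coordinatewise for some $\alpha\in\Delta$. Its $i$-th {\em width} $w_i$ is the maximum of the $i$-th coordinate on $\Delta$.

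\begin{lem}\label{count}
If $\Delta$ is monotone, $w_1\ge2$ and $w_2,\ldots,w_n\ge w$, then
$$c_n\,\#(\Delta\cap\ZZ^n)\le n\Big(1+\frac{n-1}{w}\Big)^n\vol\Delta.$$
\end{lem}

\begin{proof}
The cube $Q=\{0\}\times[0,1]^{n-1}$ lies in $\frac{n-1}{w}\Delta$, so $\Delta+Q\subset(1+\frac{n-1}{w})\Delta$. Let $v(t)=f(t)^{n-1}$ be the volume of the slice of $\Delta+Q$ with first coordinate $t$. The function $f$ is nonincreasing on $[0,w_1]$, and concave by the Brunn--Minkowski theorem. With $l=\lfloor w_1\rfloor\ge2$ we have $\#(\Delta\cap\ZZ^n)\le\sum_{i=0}^lv(i)$. So it suffices to prove that
$$n\int_0^lv\ \ge\ c_n\sum_{i=0}^lv(i).$$

By concavity, $n\int_i^{i+1}v\ge\sum_{j=0}^{n-1}f(i)^{n-1-j}f(i+1)^j$. For $i\ge1$ we bound this sum below by $v(i)+2v(i+1)$. Put $\rho=f(1)/f(0)$; then $\rho\ge\frac12$, because $w_1\ge2$. Adding up,
$$n\int_0^lv\ \ge\ \Big(\rho^{n-1}+\sum_{j=0}^{n-1}\rho^j\Big)v(0)+2\sum_{i=2}^lv(i).$$
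Since $c_n<2$ and $v(1)=\rho^{n-1}v(0)$, it remains to see that
$$\rho^{n-1}+\sum_{j=0}^{n-1}\rho^j-c_n(1+\rho^{n-1})\ge0.$$
The left side increases with $\rho$ and vanishes at $\rho=\frac12$.
\end{proof}

The next proposition does not involve Laplace equations. It is an analogue in higher dimension of the theorems of Hartshorne and Reid.

\begin{prop}\label{reid}
For every $c<c_n$ there is a number $b$ with the following property. Let $D$ be a nef and big divisor on a smooth projective $n$-fold $Z$. Suppose that
$$D^n\le c\,(n-1)!\,h^0(D),$$
and that $D^e\cdot W\ge b$ for every subvariety $W$ of dimension $e\ge2$ through a very general point. Then $(Z,D)$ has a ruling.
\end{prop}

\begin{proof}
Take a sequence of pairs $(Z,D)$ that satisfy the hypotheses with $b\to\infty$. It is enough to show that one of them has a ruling. We omit the index of the sequence and pass to subsequences freely.

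\smallskip\noindent{\em Step 1: the convex body.}
Choose \'etale coordinates $z_1,\ldots,z_n$ and a trivialization of $D$ on an open subset of $Z$, and let $x$ be very general. To a nonzero section of $mD$ attach the lexicographically smallest exponent of its leading form at $x$. These exponents form a set $\Gamma_m\subset\NN^n$ with $h^0(mD)$ elements, which does not depend on the very general point $x$.

Let $\Delta$ be the closure of $\bigcup_m\frac1m\Gamma_m$. Up to a unimodular transformation it is the Newton--Okounkov body of $D$ for a flag on the blow-up at $x$. So it is a convex body of volume $D^n/n!$ by \cite[Theorem A]{LM}. It is monotone by Lemma \ref{diff}(1). Hence
\begin{equation}\label{box}
h^0(D)\le\#(\Delta\cap\ZZ^n),\qquad D^n\le n!\,w_1\cdots w_n.
\end{equation}

Moreover
\begin{equation}\label{widths}
w_i\ge\eps(D,x)\ge1/n.
\end{equation}
The second inequality holds for every nef and big divisor at a very general point, by \cite[Theorem 1]{EKL}. For the first, let $0<t<\eps(D,x)$ be rational. Asymptotic Riemann--Roch for the nef divisors $D$ and $D-tE_x$ shows that $\Gamma_m$ has $(tm)^n/n!+O(m^{n-1})$ elements with $|\alpha|<tm$. So the part of $\Delta$ in the simplex $|\alpha|\le t$ has full volume, and $\Delta$ contains this simplex.

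Renumber the coordinates so that $w_1\le\cdots\le w_n$. We may assume that $w_1,\ldots,w_e$ are bounded and that the other widths tend to infinity, for some $0\le e\le n$. Since $D^n\ge b$, \eqref{box} gives $e<n$.

\smallskip\noindent{\em Step 2: a complete intersection at $x$.}
By Lemma \ref{diff}(1), if $\alpha\in\Gamma_m$ then the exponent of $z_i^{\alpha_i}$ is also in $\Gamma_m$. Taking powers, we find an integer $m$ and, for each $i>e$, a section $s_i\in H^0(mD)$ whose exponent is that of $z_i^{ma_i}$, where $a_i\ge w_i/2$. By \eqref{box},
$$D^n\le A\prod_{i>e}a_i$$
for a constant $A$ that is fixed along the sequence.

The leading forms of the $s_i$ are a regular sequence, because their initial monomials are. So near $x$ the $s_i$ define a complete intersection of dimension $e$ and multiplicity $\prod ma_i$. Let $W$ run through its components containing $x$, and let $\mu_W$ be their multiplicities. Then
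\begin{equation}\label{ci}
\sum_W\mu_W\mult_xW=\prod_{i>e}ma_i,\qquad \mu_W\ge\prod_{i>e}\mult_Ws_i;
\end{equation}
see \cite[\S12.4]{F}. Cutting by one $s_i$ at a time, and discarding the components that miss $x$, we also get from the nefness of $D$ that
\begin{equation}\label{bezout}
\sum_W\mu_W\,D^e\cdot W\le m^{n-e}D^n.
\end{equation}

\smallskip\noindent{\em Step 3: $e\le1$.}
Suppose that $e\ge2$. By \eqref{ci} and \eqref{bezout}, some component $W$ has $D^e\cdot W\le A\mult_xW$. Fix an integer $t>An^{e-1}$. Every $s\in H^0(mD)$ of multiplicity at least $tm$ at $x$ vanishes on $W$. Indeed, otherwise we could apply \eqref{sesh} and \eqref{widths} to the cycle cut by $s$ on $W$, and obtain
$$m\,D^e\cdot W\ge n^{1-e}\,tm\mult_xW>mA\mult_xW.$$
By Lemma \ref{diff}(2), $\mult_Ws_i\ge m(a_i-t)$. Now \eqref{ci} and \eqref{bezout} give
$$b\le D^e\cdot W\le A\prod_{i>e}\frac{a_i}{a_i-t}.$$
The right side is bounded, a contradiction.

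\smallskip\noindent{\em Step 4: curves of degree one.}
By Step 3, $w_2\to\infty$. If $w_1\ge2$ along a subsequence, then Lemma \ref{count} and \eqref{box} give
$$c_n(n-1)!\,h^0(D)\le(1+o(1))D^n,$$
against $c<c_n$. So we may assume that $w_1<2$, and thus $e=1$.

By \eqref{widths} there is an irreducible curve $C\ni x$ with $D\cdot C<2\mult_xC$. Every section of $mD$ of multiplicity at least $2m$ at $x$ vanishes on any such curve. By Lemma \ref{diff}(2),
\begin{equation}\label{along}
\mult_ys_i\ge m(a_i-2)\qquad\text{for all }y\in C\text{ and }i\ge2.
\end{equation}
In particular $C$ is one of the components $W$. Summing over all such curves, \eqref{ci} gives
$$\sum_C\mult_xC\le\prod_{i\ge2}\frac{a_i}{a_i-2}<2$$
far enough along the sequence. Fix such a pair $(Z,D)$; note that all $a_i>4$. Then $C$ is unique and is smooth at $x$. Since $0<D\cdot C<2$, we have $D\cdot C=1$.

\smallskip\noindent{\em Step 5: the ruling.}
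Exactly one irreducible curve of $D$-degree one passes through a very general point of $Z$. The Chow variety has countably many components, so these curves belong to one irreducible family. Let $T$ be the normalization of its closure. By uniqueness, $\dim T=n-1$ and $\cU\to Z$ is birational.

Let $C=C_{t_0}$ be the curve through a very general $x$, and suppose that $\cU\to Z$ is not an isomorphism over some $y\in C$. By Zariski's Main Theorem the fibre over $y$ is connected of positive dimension. So there is an irreducible curve $T'\subset T$ through $t_0$ such that $y\in C_t$ for all $t\in T'$. For general $t\in T'$ the curve $C_t$ is irreducible, and $mD\cdot C_t=m<\mult_ys_i$ by \eqref{along}. Hence all the $s_i$ vanish on the surface swept out by these curves. This surface contains $x$, whereas the $s_i$ cut out a curve near $x$. This contradiction shows that $(C_t)_{t\in T}$ is a ruling.
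\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
For $n=2$ it follows from Theorem \ref{surfaces}. Let $n\ge3$. By Lemma \ref{basic}(1),
$$D^n\le ck^{n-1}\le c\,(n-1)!\,h^0(D).$$
By Lemma \ref{basic}(2), Proposition \ref{reid} applies to $(Z_p,D)$ as soon as $k\ge b$. So there is a ruling for every very general $p$, and Proposition \ref{criterion} concludes the proof.
\end{proof}

Together with Lemmas \ref{apolar} and \ref{forced}, this gives a necessary and sufficient condition.

\begin{cor}
Let $c<c_n$ and $k\ge k_0(n,c)$. Let $X\subset\PP^N$ be any nondegenerate $n$-fold with $N+1\ge\binom{n+k}{n}$ and $\deg X\le k^n+ck^{n-1}$. Then $X$ satisfies a Laplace equation of order $k$ if and only if $\eps(X)<k$ or $X$ comes from a Togliatti system of degree $k+1$.
\end{cor}

\section{Laplace equations of order two}\label{order2}

In this section $X\subset\PP^N$, $N\ge5$, is a surface that satisfies a Laplace equation of order two and is not covered by lines. Nothing is assumed about $\eps(X)$.

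We recall the classical normal forms \cite{S}. The equation is unique up to a factor, since a surface satisfying two of them is developable. In suitable analytic coordinates $u,v$ near a general point, all $s\in V$ satisfy the same equation, of one of the two types
\begin{align}
s_{vv}&=as_u+bs_v+cs&&\text{(parabolic)},\label{par}\\
s_{uv}&=as_u+bs_v+cs&&\text{(hyperbolic)},\label{hyp}
\end{align}
with holomorphic coefficients $a,b,c$. The {\em characteristic curves} are the curves $u=\mathrm{const}$ and, in the hyperbolic case, also the curves $v=\mathrm{const}$.

A one-parameter family of spaces $\PP^e\subset\PP^N$ is {\em developable} if its members are cut out by $\sigma(t),\sigma'(t),\ldots,\sigma^{(N-e-1)}(t)$ for a family of linear forms $\sigma(t)$.

Since $|L|$ is free, an isolated point of intersection of two curves of $|L|$ has intersection multiplicity at most $\deg X$. We use this repeatedly.

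\subsection{The parabolic case}

\begin{prop}\label{parabolic}
In the parabolic case, $\deg X\ge N(N-1)/2$.
\end{prop}

\begin{proof}
In \eqref{par} we have $a\not\equiv0$, as otherwise the characteristic curves are lines. Centre the coordinates at a general point and rescale $u$ so that $a(0)=1$. Give $v$ weight $1$ and $u$ weight $2$. The initial form of a solution satisfies $P_{vv}=P_u$. So, if its weight is $j$, it is a multiple of the heat polynomial
$$P_j=\sum_i\frac{j!}{i!\,(j-2i)!}\,u^iv^{j-2i}.$$
In particular the weight of $s$ is the order of $s(0,v)$. Thus $V$ restricts injectively to the curve $u=0$, and at a general point of this curve the orders are $0,\ldots,N$.

The relation $P_{j+1}=vP_j+2juP_{j-1}$ shows that $P_N$ and $P_{N-1}$ are coprime. So the sections with these initial forms meet at the origin with multiplicity $N(N-1)/2$.
\end{proof}

\subsection{The hyperbolic case}

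\begin{prop}\label{developable}
In the hyperbolic case, suppose that the general curve $C=\{u=t\}$ spans a space $\PP^e$ with $e<N$. Then $C$ is algebraic, and the largest multiplicity with which a hyperplane section contains $C$ is $N-e$. The spans form a developable family, and
$$\deg X\ge(N-e)\deg C\ge e(N-e).$$
\end{prop}

\begin{proof}
The curve $C$ lies in a hyperplane section, so it is algebraic, of degree at least $e$. Centre the coordinates at a point of $C$. For $i,j\ge1$, equation \eqref{hyp} expresses the coefficient of $u^iv^j$ in $s$ in terms of the coefficients of the proper divisors of this monomial. By induction, if $s(0,v)=0$ and $u^\alpha$ divides $s(u,0)$, then $u^\alpha$ divides $s$.

Let $U\subset V$ be the space of sections vanishing on $C$, so $\dim U=N-e$. We have just seen that the order of $s\in U$ along $C$ equals the order of $s(u,0)$. So the elements of $U$ have $N-e$ distinct orders along $C$, and the largest one is some $\alpha\ge N-e$. Choose a section $\sigma(t)$ of order $\alpha$ along $\{u=t\}$, depending holomorphically on $t$. Then $\sigma,\sigma',\ldots,\sigma^{(\alpha-1)}$ have orders $\alpha,\alpha-1,\ldots,1$. Hence they form a basis of $U$ and $\alpha=N-e$. All the assertions follow.
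\end{proof}

\begin{prop}\label{unique}
In the hyperbolic case, suppose that the general characteristic curves of both families span spaces of dimension greater than $(N+1)/2$. If $\deg X<N^2/4$, then $X$ is Togliatti's sextic.
\end{prop}

\begin{proof}
{\em Step 1: the leading forms.}
Let $p$ be very general. By \eqref{hyp}, the leading forms of $V$ at $p$ of degree $j\ge1$ lie in $\langle u^j,v^j\rangle$. Let $\alpha$ be the largest $j$ such that $u^j$ occurs in a leading form, and define $\beta$ in the same way for $v$.

Suppose that $\alpha>\beta$. By Lemma \ref{diff}(1), the leading forms are spanned by $1,u,\ldots,u^\alpha,v,\ldots,v^\beta$, so $N=\alpha+\beta$. The space $V_\alpha(p)$ is spanned by one section $s_p$, with leading form $u^\alpha$. By the same lemma, its derivative as $p$ moves in the $v$-direction lies again in $V_\alpha(p)$. So $s_p$ is constant, up to a scalar, as $p$ moves on a curve $u=\mathrm{const}$, and it has multiplicity $\alpha$ along this curve. By Proposition \ref{developable} the curve spans a space of dimension at most $N-\alpha<N/2$, a contradiction. By symmetry, $\alpha=\beta$.

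If $u^\alpha$ and $v^\alpha$ are both leading forms, then $N=2\alpha$ and $\deg X\ge\alpha^2=N^2/4$, which is excluded. Hence, with $m=\alpha-1$, the leading forms are spanned by
$$1,\ u,\ldots,u^m,\ v,\ldots,v^m,\ u^{m+1}+\lambda v^{m+1}\qquad(\lambda\ne0).$$
So $N=2m+1$ and $m\ge2$. Let $s_p$ span $V_{m+1}(p)$. Intersecting it with a section with leading form $u^m$ gives $\deg X\ge m(m+1)$. As $\deg X<N^2/4$, equality holds. The derivatives of $s_p$ with respect to $p$ produce all the leading forms above, so the sections $s_p$ span $V$.

\smallskip\noindent{\em Step 2: the curve $s_p=0$ splits.}
On the blow-up of $Y$ at $p$ put $D=L-mE$, and let $G\sim D-E$ be the strict transform of this curve. It meets $E$ transversally in $m+1$ points. The net $V_m(p)$ lies in $|D|$ and restricts to $(u^m:v^m:0)$ on $E$. So it has no base point on $E$, and it separates the points of $G\cap E$.

Every component of $G$ has nonnegative $D$-degree: either it meets $E$ and is not in the base locus of the net, or its $D$-degree equals its $L$-degree. Since $D\cdot G=L^2-m(m+1)=0$, all these degrees are zero. Therefore the net has no base point on a component that meets $E$, and maps it to a point. It follows that
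$$G=\tilde C_0+\cdots+\tilde C_m+G',$$
where the $\tilde C_i$ are disjoint irreducible curves, each meeting $E$ once, and $G'$ misses $E$.

The image $C_i\subset Y$ of $\tilde C_i$ passes through a very general point, so $C_i^2\ge0$. From
$$-1=G\cdot\tilde C_i=C_i^2-1+G'\cdot\tilde C_i$$
we get $C_i^2=0$ and $G'\cdot\tilde C_i=0$. Then $L\cdot G'=G'^2=0$, so $G'=0$ by the Hodge index theorem. Thus
$$L\sim C_0+\cdots+C_m,\qquad C_i^2=0,\qquad C_i\cdot C_j=1\quad(i\ne j).$$

The restriction of $V$ to $C_i$ has degree $m$ and has vanishing orders $0,\ldots,m$ at $p$. So $C_i$ maps isomorphically onto a rational normal curve. It is therefore a fibre of a fibration $f_i$ of $Y$, whose base is $\PP^1$ because $C_j$ is a section for $j\ne i$. The surface $Y$ has only countably many fibrations, so we may take $f_0,\ldots,f_m$ to be the same for a Zariski dense set of points $p$, and hence for general $p$. If $t_i$ is an affine coordinate on the base of $f_i$, then up to a common factor
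$$V=\Big\langle\,\prod_{i=0}^m\big(t_i-t_i(p)\big)\ :\ p\in Y\text{ general}\,\Big\rangle.$$

\smallskip\noindent{\em Step 3: the fibrations.}
The map $(f_0,f_1,f_2)$ is birational onto an irreducible surface of tridegree $(1,1,1)$ in $(\PP^1)^3$. Up to the choice of the coordinates $t_i$ there are two such surfaces, namely $t_0+t_1+t_2=0$ and $t_0t_1t_2=1$. Use $t_1,t_2$ as local coordinates on $Y$ in the first case, and $\log t_1,\log t_2$ in the second. In both cases $C_0,C_1,C_2$ have constant slopes. The tangent directions of $C_0,\ldots,C_m$ at $p$ are the roots of $u^{m+1}+\lambda v^{m+1}$, so their cross-ratios do not depend on $p$. Hence all the $C_i$ have constant slopes.

In the first case we can take all the $t_i$ to be linear in $t_1,t_2$. Then $V$ is spanned by the translates of a binary form. This form is the leading form of $s_p$, so it equals $x^{m+1}+y^{m+1}$ in suitable linear coordinates. Thus
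$$V=\langle1,\ x,\ldots,x^m,\ y,\ldots,y^m,\ x^{m+1}+y^{m+1}\rangle.$$
The equation is $s_{xy}=0$, and the characteristic curves span spaces of dimension $m+1=(N+1)/2$. This is excluded by hypothesis.

So $t_0t_1t_2=1$. If $m\ge3$, then $C_3$ has an equation $t_2=\mathrm{const}\cdot t_1^\gamma$. Since $C_3\cdot C_1=C_3\cdot C_2=1$, we must have $\gamma=\pm1$. But $\gamma=-1$ gives $C_3=C_0$, and $\gamma=1$ gives $C_3\cdot C_0\ge2$. Hence $m=2$. Expanding the product shows that $V=\langle t_0^{\pm1},t_1^{\pm1},t_2^{\pm1}\rangle$. Putting $(t_0,t_1,t_2)=(x/y,\,y/z,\,z/x)$ and multiplying by $xyz$, we obtain Togliatti's six monomials.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
Assume that $X$ is not covered by lines. By Proposition \ref{parabolic} the equation is hyperbolic. If $X$ is not Togliatti's sextic, then by Proposition \ref{unique} the characteristic curves of one family span spaces $\PP^e$ with $e\le(N+1)/2$. They are not lines, so $e\ge2$. Proposition \ref{developable} gives the rest.
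\end{proof}

\begin{rem}
If $X$ is not uniruled, the curves in Theorem \ref{two}(2) have degree at least $e+1$, so $\deg X\ge(e+1)(N-e)$. For $N\ge7$ this is at least $3(N-2)$. Hence no K3 surface of degree $2N-2$ in $\PP^N$, $N\ge7$, satisfies a Laplace equation of order two. The Kummer surface of degree $8$ in $\PP^5$ does satisfy one; see \cite{M}.
\end{rem}

\section{Examples and sharpness}\label{examples}

\begin{ex}[Every dimension]\label{exn}
Let $j\in\{1,2\}$ and $k>j$. Write $y=(x_1,\ldots,x_n)$, and let $g(y)$ be a form of degree $k+j$ defining a smooth hypersurface in $\PP^{n-1}$. Choose a hyperplane $U\subset R_k$ that contains $x_0R_{k-1}$ and all the partial derivatives of $g$ of order $j$. Put
$$V=\langle g\rangle\oplus x_0^jU\subset R_{k+j}.$$
Then $\dim V=\binom{n+k}{n}$, and $V$ contains $x_0^{k+j-1}R_1$, so it maps $\PP^n$ birationally onto a variety $X$. For $p=(1:q)$, the form
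$$\sum_{i<j}\frac{x_0^i}{i!}\big((q\cdot\partial)^ig\big)(y-x_0q)$$
has multiplicity at least $k+1$ at $p$. By Taylor's formula it is congruent to $g-x_0^j(q\cdot\partial)^jg/j!$ modulo $x_0^{j+1}$, so it lies in $V$. Hence $X$ satisfies a Laplace equation of order $k$.

The system $U$ has no base points, so the base ideal of $V$ is $(g,x_0^j)$. On a resolution of this ideal we have $L\sim kH+B$, where $H$ is the hyperplane class of $\PP^n$, and $B$ is effective and disjoint from the member of $|L|$ defined by $g$. Therefore $\eps(X)\ge k$ and
$$\deg X=k^{n-1}L\cdot H^{n-1}=k^n+jk^{n-1}.$$

For $j=1$ we have equality in Theorem \ref{main}(1). For $j=2$, a curve through two general points has $L$-degree $k+2$ if it is a line of $\PP^n$, and at least $2k$ otherwise. None has degree $k+1$, so $X$ does not come from a Togliatti system of degree $k+1$. Thus Theorem \ref{main}(2) is false for $c=2$.
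\end{ex}

In the next two examples we use the notation of Lemma \ref{basic} and the following observation. If a surface with $\eps(X)\ge k$ comes from a Togliatti system of degree $k+1$, then the lines through $p$ give a covering family of rational curves $F\subset Z_p$ with $D\cdot F=E\cdot F=1$. So $F$ has intersection zero with every component of $G$.

\begin{ex}[The exceptions]
Let $Y$ be a smooth cubic surface, viewed as the plane blown up at six points, and let $C_1,\ldots,C_6$ be the classes of the lines through these points. For $3\le k\le9$ embed $Y$ by the complete system
$$L=-2K_Y+C_1+\cdots+C_{k-3}.$$
Then $L^2=k(k+1)$, $-K_Y\cdot L=2k$ and $h^0(L)=\binom{k+2}{2}$.

On $Z_p$ let $\Theta$ be the strict transform of the tangent plane section at $p$, and let $\tilde C_i$ be that of the member of $|C_i|$ through $p$. The divisor $G=2\Theta+\tilde C_1+\cdots+\tilde C_{k-3}$ has class $L-(k+1)E$, so the surface satisfies a Laplace equation of order $k$. The divisor $D=E+G$ has degree $k$ on $E$ and degree zero on the components of $G$. So it is nef and $\eps(X)\ge k$.

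Since $K_{Z_p}=-\Theta-E$, a curve $F$ as above would have $K_{Z_p}\cdot F=-1$. This is impossible for the general member of a covering family of rational curves. So the surface does not come from a Togliatti system of degree $k+1$.
\end{ex}

\begin{ex}[The end of the range for surfaces]
Let $m\ge3$ and $k=3m+2$. Take squarefree binary forms $g(y,z)$ and $h(x,z)$ of degrees $m+3$ and $m$, both monic in $z$. Let $Y$ be the blow-up of the plane at the $m+3$ points $x=g=0$ and the $m$ points $y=h=0$, and put
$$L=(k+2)H-2\sum E_i.$$
The $2m+3$ points are cut out as a scheme by $xy$, $xh$ and $g+z^3h-z^{m+3}$. So $(m+3)H-\sum E_i$ is free, and $L=2\big((m+3)H-\sum E_i\big)+(m-2)H$ is very ample. Restricting twice to $x=0$ and then twice to $y=0$ shows that the double points impose independent conditions. Hence
$$h^0(L)=\binom{k+4}{2}-3(2m+3)=\binom{k+2}{2},\qquad L^2=k^2+\tfrac43(k-2).$$

On $Z_p$ let $\Lambda$ be the strict transform of $x=0$. Let $A_i$ and $B_j$ be the strict transforms of the lines joining $p$ to the points of the first and second group. The divisor $G=\Lambda+\sum A_i+2\sum B_j$ has class $L-(k+1)E$, so the surface satisfies a Laplace equation of order $k$. We have $D\cdot\Lambda=m-2$ and $D\cdot A_i=D\cdot B_j=0$. So $D$ is nef and $\eps(X)\ge k$.

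A curve $F\sim aH-E-\sum m_iE_i$ orthogonal to the $A_i$ and to $\Lambda$ would satisfy $a=(m+3)(a-1)$, which has no integer solution. So the strict inequality in Theorem \ref{surfaces} cannot be relaxed.
\end{ex}

\begin{ex}[Order two]
For $2\le e\le N/2$, the functions $1,x,\ldots,x^e,y,\ldots,y^{N-e}$ satisfy $s_{xy}=0$ and parametrize a surface of degree $e(N-e)$. So the inequality in Theorem \ref{two}(2) is sharp. The heat polynomials $P_0,\ldots,P_N$ parametrize a surface of degree at most $N^2/2$ whose characteristic curves span $\PP^N$. So the range $N^2/4$ of Theorem \ref{two} is optimal up to a factor of two.
\end{ex}

\end{document}
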